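# Correlation dynamics and adiabaticity of strongly-correlated lattice bosons for arbitrarily long chains and ramps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a ramp of the hopping in the one-dimensional Bose-Hubbard model, with bounded site occupation, filling below one and small $g=J/U$. We prove that a ramp of duration $t_r$ leaves an excess energy per site $g^{2+o(1)}t_r^{-2}$ for $t_r$ up to any inverse power of $g$. For all slower ramps the excess energy stays below the value reached at the end of this range. These bounds are uniform in the length of the chain, although the system is gapless and interacting. After a mild ramp the short-range correlations remain close to those of the final ground state at all later times. In contrast, within a range of scales that diverges as $g\to0$, density correlations on a length $\ell$ keep their initial value for a time of order $\ell$. On rings of polynomial size, a ramp time linear in the length gives a fidelity close to one.

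## I. Introduction

Strongly-correlated Bose gases are prepared in the laboratory by changing the depth of an optical lattice [1]. In one dimension and below unit filling the gas has no gap, so it is not obvious that a slow change is adiabatic. Polkovnikov and Gritsev showed that, in the harmonic regime, low-dimensional gapless systems may have no adiabatic limit [2].

Rodríguez, Argüelles and Santos examined the opposite, strongly-correlated regime by simulating a chain of 60 sites [3]. They observed a transient in which short-range correlations have equilibrated while long-range ones still evolve. They also found that milder ramps are more adiabatic.

Later work described such ramps within Luttinger-liquid theory [4–6], or combined this theory with linear response [7]. For a change of the Luttinger parameter it predicts a light cone and a heating $t_r^{-2}$, with a logarithmic correction for linear ramps [4,5]. This description discards band curvature, scattering between excitations and doubly occupied sites. It therefore gives no control of the lattice model at long times.

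Rigorous adiabatic theorems that are uniform in the volume rely on a gap [8] or on a comparable decay of correlations [9]. For gapless chains, the closest results that we know prove linear response to small external perturbations which vary slowly in space and time [10]. They do not cover a change of the bulk coupling.

In this paper we treat the lattice model itself, with no upper limit on the chain length or on the ramp time. The difficulty is that perturbation theory in $J/U$ has small denominators and errors that grow with time. We construct a unitary transformation after which the interaction is bounded by a small multiple of the excitation energy, up to an arbitrarily high power of $J/U$. The derivative of the interaction along the ramp obeys the same bound. Errors then accumulate with the change of the coupling, and not with the elapsed time.

The construction uses several known ideas: the strong-coupling mapping to fermions [11], the elimination of large energy transfers by unitary flows [12], power counting near the Fermi points [13], and relatively bounded perturbations as in the stability theory of gapped phases [14]. A Schrieffer-Wolff elimination of large energy transfers for fermions also appears in Ref. [15].

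Sec. II introduces the model, the transformation and the basic energy estimate. Sec. III treats the correlation functions, and Sec. IV the final energy and the fidelity. Sec. V summarizes the results and their limits.

## II. Model and methodology

### A. The ramp

We consider $N$ bosons on an open or periodic chain of $L$ sites,

$$H(t)=-J(t)\sum_x(a_x^\dagger a_{x+1}+{\rm h.c.})+\frac U2\sum_x n_x(n_x-1).\tag{1}$$

The filling $\bar n=N/L$ lies in a fixed compact subinterval of $(0,1)$. Occupations are restricted to $n_x\le n_{\max}$, for any fixed $n_{\max}\ge2$. The simulations of Ref. [3] use $n_{\max}=2$.

The gas starts in the ground state. The hopping is $J(t)=J_i\lambda(t/t_r)$ for $0\le t\le t_r$, and constant afterwards. Here $\lambda$ is a fixed positive monotone $C^2$ function with $\lambda(0)=1\ne\lambda(1)$, so linear ramps are included. We set $\hbar=J_i=1$ and $g=J_i/U$, and take $t_r\ge1$.

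In the time $\tau=\int_0^tJ$, the evolution is generated by

$$h(\gamma)=T+D/\gamma,\qquad \gamma=J(t)/U,$$

where $T=-\sum_x(a_x^\dagger a_{x+1}+{\rm h.c.})$ and $D=\sum_xn_x(n_x-1)/2$. A prime denotes $d/d\tau$, and $\partial=d/d\gamma$. The ramp lasts $\tau_r\le Ct_r$, and during it

$$cg\le\gamma\le Cg,\qquad|\gamma'|\le Cg/t_r,\qquad|\gamma''|\le Cg/t_r^2.$$

Fix an arbitrarily large $\alpha\ge1$ and define

$$t_*=\min(t_r,g^{-\alpha}),\qquad\delta=g^{\alpha+2},\qquad M=e^{\sqrt{\ln(1/g)}}.$$

Positive constants $c,C$ depend only on $\alpha$, $n_{\max}$, $\lambda$, the filling interval and the fixed data of the observable. We write $x\prec y$, or $x=\tilde O(y)$, when $|x|\le M^Cy$. Note that $M^C=g^{-o(1)}$. All statements hold for sufficiently small $g$. A chain is *long* if $L\ge2\delta^{-30}$.

### B. Fermions and pairs

We first work on an auxiliary ring of $L_0$ sites, with $C\le L_0\le\delta^{-15}$. Mixed states and all particle numbers are allowed. On this ring, $\langle X\rangle$ denotes an expectation value **divided by $L_0$**.

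Expansions in $\gamma$ are kept up to an order $q$. An operator is *negligible* if its norm is bounded by a power of $g$ that can be made arbitrarily high by increasing $q$. The value $q=q(\alpha)$ is fixed last.

Write $n_x=f_x+2p_x$ with $f_x\in\{0,1\}$. If $n_{\max}$ is even, add an uncoupled level $n_{\max}+1$, so that each site is a tensor product. A Jordan-Wigner transformation of the $f_x$ gives fermions $c_x$, coupled locally to the pair variables $p_x$.

We take the fermions periodic. This is the bosonic ring for odd $N$, and it differs from it by the sign of one bond for even $N$. The model is invariant under translations and under the reflection $c_x\to ic_{-x}$, $p_x\to p_{-x}$.

Choose an odd $N_0$ with $|N_0-\bar nL_0|\le1$, and put

$$k_F=\pi N_0/L_0,\qquad\xi(k)=2\cos k_F-2\cos k,\qquad H_0=\sum_k\xi(k)\,(c_k^\dagger c_k-1_{\xi<0}).$$

Thus $H_0\ge0$ is the energy of the particle and hole excitations. Let $|0\rangle$ be the Fermi sea without pairs, and $\langle\cdot\rangle_0$ the corresponding expectation per site. Since $k_F$ lies halfway between two allowed momenta, $|\xi|\ge c/L_0$. For every $m>0$, at most $CmL_0$ modes have $|\xi|\le m$.

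Let $N_f=\sum_xf_x$, and let $N_p\le D$ count the sites with $p_x\ge1$. Let $\Pi_x$ project on the presence of a pair within a fixed distance of $x$. We call $\sum_x\Pi_xX_x\Pi_x$ a *two-sided pair term*, and $\sum_x(\Pi_xX_x+X_x'\Pi_x)$ a *one-sided pair term*. Both forms survive commutation with fermionic operators.

The on-site operator $D$ has integer spectrum. Every finite-range operator is therefore a finite sum of eigenoperators of $[D,\cdot\,]$. Removing those with nonzero eigenvalue order by order [16] gives an anti-Hermitian finite-range generator $A^{\rm sw}=\sum_{l=1}^{q+1}\gamma^lA_l^{\rm sw}$. Its first coefficient is a one-sided pair term.

After this conjugation the local terms of $h$ commute with $D$, up to a negligible remainder. Each of them equals its restriction to the pair-free subspace plus a two-sided pair term. Hence

$$e^{A^{\rm sw}}he^{-A^{\rm sw}}={\rm const}-2\cos k_F\,N_f+H_0+W^{(0)}+B^{(0)}+\text{negligible}.\tag{2}$$

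Here $W^{(0)}=\sum_{l=1}^q\gamma^lW_l^{(0)}$ is purely fermionic, and $B^{(0)}-D/\gamma$ is a bounded two-sided pair term. The first coefficient comes from a virtual double occupation [11]:

$$V\equiv W_1^{(0)}=-2\sum_xc_x^\dagger(c_{x+1}^\dagger-c_{x-1}^\dagger)(c_{x+1}-c_{x-1})c_x.$$

We shall need its elements on states with one particle and one hole at each Fermi point,

$$|\nu\rangle=c_{k_1}^\dagger c_{k_2}^\dagger c_{k_3}c_{k_4}|0\rangle,\qquad k_1,k_4\approx k_F,\quad k_2,k_3\approx-k_F.$$

For $k_1+k_2=k_3+k_4$, Fourier transformation gives

$$V_\nu=\langle\nu|V|0\rangle=-\frac8{L_0}(\sin k_1-\sin k_2)(\sin k_4-\sin k_3).\tag{3}$$

### C. Polynomials and their size

Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and zero outside $(-1,1)$. Define

$$m_j=m_0M^{-j},\qquad\Omega_j=\frac{m_j}{4q+4},\qquad\chi_j(k)=\chi(\xi(k)/m_j).$$

An operator has *frequency at most $\Omega$* if it does not connect eigenstates of $H_0$ whose energies differ by more than $\Omega$. We take the constant $m_0\ge8$ so large that $W^{(0)}$ has frequency at most $\Omega_0$.

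Let $s$ be the first index with $m_s\le\delta$. Then $s\le C\ln M$, so

$$C^s\prec1.\tag{4}$$

We can therefore afford to lose a constant factor at every scale.

A *field of scale $m$* is an operator $L_0^{-1/2}\sum_ku(k)e^{ikx}c_k$, or its adjoint, where $u$ is supported in $|\xi|\le m$ and $|u^{(r)}|\le C_rm^{-r}$. Its norm is at most $Cm^{1/2}$. Summation by parts shows that the anticommutator of two fields is summable in their separation, with a constant bound. This remains true with the weight $1+m|x|$, where $m$ is the smaller scale.

The fields of *level $j$* are $\psi_j$ and $\psi_j^\dagger$, defined by $u=\chi_j$. In particular $\psi_0=c$.

A *polynomial* is the sum over all translates of a linear combination of products of fields. Each product has an even number of factors, at most a constant $d$. Outside pair terms, each product conserves $N_f$. For a given representation with coefficients $w$, the *size* is

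$$\|X\|=\sum|w|\prod_{\rm fields}({\rm scale})^{1/2}.$$

The operator norm is at most $CL_0\|X\|$. In pair terms $|w|$ is an operator norm on the pair variables. Their expectations are bounded by $C\|X\|\langle N_p\rangle$ if two-sided, and by $C\|X\|\langle N_p\rangle^{1/2}$ if one-sided.

A polynomial has level $j$ if all its fields do. Its weighted size $|X|_j$ includes the extra factor $1+m_j\,{\rm diam}$, where ${\rm diam}$ is the diameter of the set of field positions.

The commutator of two even products is a sum of single anticommutators times the remaining fields. Summing over the relative translation gives, when one factor has scalar coefficients,

$$\|[X,X']\|\le C\|X\|\,\|X'\|/m.\tag{5}$$

Here $m$ is the smallest scale of a field entering a nonzero anticommutator. For two polynomials of level $j$, the same bound holds for $|\cdot|_j$, with $m=m_j$.

Let $Q_e$ project on $H_0<e$.

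**Lemma 1.** *For a fermionic polynomial $X$ and any state:*

*(a) If $Q_eXQ_e=0$, then $|\langle X\rangle|\le C\|X\|e^{-1}\langle H_0\rangle^{1/2}$.*

*(b) If $XQ_e=Q_eX=0$, then $|\langle X\rangle|\le C\|X\|e^{-2}\langle H_0\rangle$.*

*(c) If all fields have scale at least $e$, then $|\langle X\rangle-\langle X\rangle_0|\le C\|X\|e^{-1/2}\langle H_0\rangle^{1/4}$.*

*Proof.* Split each field into parts that create or annihilate an excitation. Split these again sharply at $|\xi|=e/d$, and call the upper parts hard. Then normal order with respect to $|0\rangle$. Every part and every contraction is bounded by the scales of its fields. Hard parts come only from fields of scale at least $e/d$.

In case (a), consider the normal-ordered monomials in the mode operators whose created and annihilated energies are both below $e$. Their coefficients vanish, since otherwise one with the fewest factors would give a nonzero element of $Q_eXQ_e$. Hence the terms with no hard part add up to zero. In case (b), the same argument removes all terms lacking either a hard creator or a hard annihilator.

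In each remaining term, let one hard part act on the state in case (a), and one on each side in case (b). A hard annihilator $\beta$ satisfies $\sum_x\beta^\dagger(x)\beta(x)\le CH_0/e$. The Cauchy-Schwarz inequality in $x$ gives (a) and (b).

For (c), use any one factor of each nonconstant term. The number of excitations per site is at most $Cm+\langle H_0\rangle/m$ for every $m$, hence at most $C\langle H_0\rangle^{1/2}$. ∎

### D. Normal form

**Proposition 1.** *There are anti-Hermitian polynomials $A^{(j)}=\sum_{l=1}^q\gamma^lA_l^{(j)}$ of level $j$, with $\|A_l^{(j)}\|\prec m_j$ and frequency at most $l\Omega_j$, such that $\mathcal U=e^{A^{(s-1)}}\cdots e^{A^{(0)}}e^{A^{\rm sw}}$ satisfies*

$$\mathcal Uh\,\mathcal U^\dagger=L_0E(\gamma)+\mu(\gamma)(N-N_0)+\mathcal H+R,\qquad\mathcal H=H_0+\sum_{i<s}P^{(i)}+W^{(s)}+B.\tag{6}$$

*The remainder $R$ is negligible, and the other terms have the following properties.*

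1. *$E$ and $\mu$ are polynomials in $\gamma$ with coefficients $\prec1$.*
2. *$P^{(i)}=\sum_{l\ge1}\gamma^lP_l^{(i)}$ has Hermitian coefficients of size $\prec m_i^2$, which annihilate all states with $H_0<m_{i+1}/4$. They contain only levels $\ge i$, and $P_1^{(i)}$ contains only levels $i$ and $i+1$.*
3. *$W^{(s)}$ starts at order $\gamma$. It has level $s$, frequency at most $\Omega_s$ and coefficients of size $\prec m_s^2$.*
4. *$B-D/\gamma$ is a two-sided pair term, polynomial in $\gamma$ with coefficients of size $\prec1$.*

*Proof.* Suppose that after $j$ steps the fermionic part still to be treated is $H_0+W^{(j)}$. Suppose also that each $W_l^{(j)}$ is Hermitian and reflection invariant, with level $j$, frequency at most $\Omega_j$ and degree at most $Cl$. Put $w_l(j)=|W_l^{(j)}|_j/m_j^2$. For $j=0$ these assumptions hold, with $w_l(0)\le C$.

*(i) Lowering the frequency.* Let $F$ multiply a matrix element with energy difference $\omega$ by $\chi(\omega/\Omega_{j+1})$. Let $I$ multiply it by $[1-\chi(\omega/\Omega_{j+1})]/\omega$. Then $[IX,H_0]=-(1-F)X$.

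Both maps are integrals of $X(t)=e^{itH_0}Xe^{-itH_0}$ against bounded kernels that decay rapidly for $|t|\gg1/\Omega_{j+1}$. Free evolution convolves $\psi_j$ with the Fourier transform of $e^{-it\xi}\chi(\xi/2m_j)$. The weighted $\ell^1$ norm of this kernel is at most $C(1+m_j|t|)^3$. Consequently,

$$|FX|_j\prec|X|_j,\qquad|IX|_j\prec|X|_j/m_j$$

at level $j$, whereas $|FX|_{j+1}\le C|X|_{j+1}$ at level $j+1$.

Define the generator recursively by $A_l^{(j)}=IX_l$. Here $X_l$ is the coefficient of $\gamma^l$ in the conjugate of $H_0+W^{(j)}$, computed with the lower-order generators only. The full conjugate is then $H_0+\sum_l\gamma^lFX_l$ through order $q$.

Degrees and frequencies are subadditive under commutation. So $X_l$ has degree at most $Cl$ and frequency at most $l\Omega_j$. By Eq. (5),

$$|X_l|_j/m_j^2\le w_l(j)+M^C\Big(1+\max_{l'<l}w_{l'}(j)\Big)^C,\tag{7}$$

where the last term is absent for $l=1$.

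*(ii) Lowering the level.* Let $\Gamma$ multiply each normal-ordered monomial in the mode operators by $\prod_a\chi_{j+1}(k_a)$. This map commutes with $F$ and preserves all symmetries.

Apply Wick's theorem twice. It shows that $\Gamma$ acts on a product of level-$j$ fields by contracting any number of pairs and replacing the remaining $\psi_j$ by $\psi_{j+1}$. Each contraction is the difference of the vacuum covariances at the two levels, and is bounded by $Cm_j$. Thus

$$\Gamma X_l={\rm const}+X_{\rm quad}+X_{\rm rest},$$

where $X_{\rm rest}$ has degree at least four. Each remaining field gains $M^{-1/2}$, so

$$|X_{\rm rest}|_{j+1}\le CM^{-2}|X_l|_j.$$

We may symmetrize the representation under reflection and conjugation. The quadratic part then reads

$$X_{\rm quad}=\sum_k\sigma(k)\chi_{j+1}^2c_k^\dagger c_k,\qquad\sigma(k)=\sum_xw(x)\cos kx,$$

with real $w$ and $\sum_x|w(x)|(1+m_j|x|)\le C|X_l|_j/m_j$. Let $X_{\rm quad}'$ be the same expression with $\sigma(k)-\sigma(k_F)$ in place of $\sigma(k)$.

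Near either Fermi point, the Fourier transform of $(e^{ikx}-e^{\pm ik_Fx})\chi(\xi/2m_{j+1})$ is the difference of two translates of a packet of width $1/m_{j+1}$. Its weighted $\ell^1$ norm is at most $Cm_{j+1}|x|$. Hence

$$|X_{\rm quad}'|_{j+1}\le CM^{-2}|X_l|_j.$$

We define $W_l^{(j+1)}=F(X_{\rm quad}'+X_{\rm rest})$. It satisfies the induction assumptions, and $w_l(j+1)\le C|X_l|_j/m_j^2$.

In Eq. (7), powers of $M$ multiply only lower orders, while $w_l$ itself grows by a constant factor per step. Induction on $l$, together with Eq. (4), gives $w_l(j)\prec1$ for all $j\le s$. It also gives the bound on $A_l^{(j)}$.

*(iii) The terms left behind.* Apart from a constant,

$$FX_l=W_l^{(j+1)}+(1-\Gamma)FX_l+\sigma(k_F)\sum_k\chi_{j+1}^2c_k^\dagger c_k.$$

Every normal-ordered monomial of $(1-\Gamma)FX_l$ contains an excitation with $|\xi|\ge m_{j+1}/2$. Its created and annihilated energies differ by at most $\Omega_{j+1}$. Both are therefore at least $m_{j+1}/2-\Omega_{j+1}$. We assign this term, of size $\prec m_j^2$, to $P^{(j)}$.

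In the last term use

$$\sum_k\chi_{j+1}^2c_k^\dagger c_k=N_f-\sum_{i=0}^j\sum_k(\chi_i^2-\chi_{i+1}^2)c_k^\dagger c_k.$$

The part proportional to $N_f$ changes $\mu$ and commutes with all the $A^{(j)}$. The $i$-th summand, minus its vacuum value, annihilates states with $H_0<m_{i+1}/2$. After multiplication by $\sigma(k_F)\prec m_j$ its size is $\prec m_i^2$. We assign it to $P^{(i)}$.

*(iv) Later steps.* The terms $P^{(i)}$ and $B^{(0)}$ are simply conjugated by the later generators, and the result is truncated at order $q$. By Eq. (5), each commutator multiplies a size by a factor $\prec1$ and raises the order. Since there are $s\prec1$ steps, induction on the order gives the stated sizes.

If $XQ_e=0$ and $A$ has frequency at most $\Omega$, then $[A,X]Q_{e-\Omega}=0$. The generators that act on a given term of $P^{(i)}$ have total frequency at most $q\Omega_{i+1}$. Its threshold therefore stays above

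$$m_{i+1}/2-(q+1)\Omega_{i+1}=m_{i+1}/4.$$

To bound the truncation errors, use Taylor's formula for $e^AXe^{-A}$ with $q+2$ commutators. The integral remainder contains only a unitary conjugation of the last commutator. By Eq. (5), everything discarded has norm $\prec g^{q+1}L_0$, and later unitaries do not change this norm.

Finally write $\mu N_f=\mu N-2\mu\sum_xp_x$, and include the last term in $B$. ∎

Let $A_1=\sum_jA_1^{(j)}$, and let $|\nu\rangle$ be a pair-free eigenstate of $H_0$ with energy $\omega_\nu>\delta$. In the first order of Eq. (6), no term on the right connects $|0\rangle$ to $|\nu\rangle$. Hence

$$\langle\nu|A_1|0\rangle=\langle\nu|V|0\rangle/\omega_\nu.\tag{8}$$

**Lemma 2.** *Let $X$ have level $j$. Let $\tilde X$ be its conjugate by the steps $j,\dots,s-1$, or by the steps $j+1,\dots,s-1$. Up to a constant and a negligible operator,*

$$\tilde X=\sum_{i=j}^sX^{(i)},$$

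*where $X^{(i)}$ is polynomial in $\gamma$, with coefficients of size $\prec\|X\|m_i/m_j$. It contains only levels $\ge i$, and only levels $i$ and $i+1$ at order zero. For $i<s$, $Q_eX^{(i)}Q_e=0$ with $e=m_{i+1}/4$.*

*Proof.* Conjugation at step $i$ preserves level $i$. Apply $1-\Gamma$ to the result and assign this part to $X^{(i)}$. It vanishes between states with $H_0<m_{i+1}/2$.

Pass the nonconstant part of the image under $\Gamma$ to the next step. It has degree at least two, so its size gains a factor $C/M$. The induction on the order in (ii), and the estimates in (iv), now apply unchanged. ∎

### E. Energy supplied by the ramp

We measure the excitation of a state, after rotating it by $\mathcal U$, by

$$\mathcal E=\langle H_0+N_p/g\rangle+\delta^2.$$

Lemma 1(b) gives $\sum_i|\langle P^{(i)}\rangle|\prec g\langle H_0\rangle$, and the same bound for $\gamma\partial P^{(i)}$. Together with items 3 and 4 of Proposition 1, this yields

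$$c\,\mathcal E\le\langle\mathcal H\rangle+C\delta^2\le C\mathcal E,\qquad|\langle\gamma\,\partial\mathcal H\rangle|\le C\mathcal E.\tag{9}$$

Lemmas 1(a) and 2 give

$$|\langle\tilde X\rangle-\langle\tilde X\rangle_0|\prec\|X\|m_j^{-1}\sqrt{\mathcal E}.\tag{10}$$

In particular, for $X$ of level $0$ evaluated in the frame of Eq. (2),

$$\langle X\rangle=\langle X\rangle_0+\gamma\langle[A_1,X]\rangle_0+\tilde O\big(\|X\|(g^2+\sqrt{\mathcal E})\big).\tag{11}$$

The rotated state evolves under $\mathcal Uh\,\mathcal U^\dagger+\gamma'\mathcal A$, where $\mathcal A=i(\partial\mathcal U)\mathcal U^\dagger$ is the adiabatic gauge potential [17]. Step $j$ contributes

$$i\int_0^1e^{uA^{(j)}}(\partial A^{(j)})e^{-uA^{(j)}}du,$$

conjugated by the later steps. This has level $j$ and coefficients of size $\prec m_j$. The generator $A^{\rm sw}$ contributes a level-$0$ polynomial and a one-sided pair term.

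We drop a constant and a negligible operator. By Lemma 2, $\mathcal A$ is then a one-sided pair term with coefficients of size $\prec1$, plus $\sum_i\mathcal A^{(i)}$. The pieces $\mathcal A^{(i)}$ have the structure stated in that lemma, with sizes $\prec m_i$. Therefore

$$|\langle\mathcal A\rangle|+|\langle\partial\mathcal A\rangle|\prec\sqrt{\mathcal E}.\tag{12}$$

**Proposition 2.** *In a long chain, for every $t_r\ge1$ and every $t\ge0$, the energy per site exceeds that of the instantaneous ground state by at most $M^C(g/t_*)^2$.*

*Proof. (i) The ring.* For $\tau\le C\delta^{-12}$, negligible terms in the generator change the state negligibly. We may thus evolve with $\mathcal H+\gamma'\mathcal A$, since $N$ commutes with everything. Then

$$\frac d{d\tau}\langle\mathcal H+\gamma'\mathcal A\rangle=\langle\gamma'\partial\mathcal H+\gamma''\mathcal A+\gamma'^2\partial\mathcal A\rangle.$$

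Put $u=M^Cg/t_r$. By Eqs. (9) and (12), $|\gamma'\langle\mathcal A\rangle|\le u\sqrt{\mathcal E}$. So $\langle\mathcal H+\gamma'\mathcal A\rangle+C(u^2+\delta^2)$ is comparable with $\mathcal E+u^2$, and its derivative is bounded by $C(\mathcal E+u^2)/t_r$.

Gronwall's inequality over $\tau\le\tau_r\le Ct_r$ gives

$$\mathcal E(\tau)\le C\mathcal E(0)+M^C(g/t_r)^2.\tag{13}$$

After the ramp $\langle\mathcal H\rangle$ is conserved, so the bound persists.

*(ii) From the ring to the chain.* Cut the chain into blocks of $L_0$ sites, with $L\ge L_0^2$. Regard the average $\varrho$ of their reduced states as a state of the ring. Site averages of a bounded operator of range $\Delta$ agree in the chain and in $\varrho$ up to $O((1+\Delta)/L_0)$.

We use the Lieb-Robinson bound for bounded nearest-neighbor terms and arbitrary on-site terms [18]. It implies that changing bonds at a distance $r$ from a local operator changes its evolution over a time $\theta$ by at most $Ce^{C\theta-r}$. Evolving $\varrho$ on the ring for a time $\theta$ therefore reproduces the site averages of the chain up to a further $O(\theta/L_0)$.

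The energy density has norm $O(1/g)$. All these errors, and the term $\mu\langle N-N_0\rangle$, are $O(\delta^2)$ if $L_0\ge c(1+\theta)\delta^{-3}$.

The ground-state energy per site of the chain is $E(\gamma)+O(\delta^2)$. The lower bound follows from Eq. (9) applied to $\varrho$. For the upper bound, place the state $\mathcal U^\dagger|0\rangle$ on blocks covering all but $O(L/L_0)$ sites. Adjust the particle number by singly occupying some of the remaining sites. This trial state does not populate the added level, because $A^{\rm sw}$ does not couple to it.

It follows that $\mathcal E$, evaluated in $\varrho$, is comparable with the excess energy of the chain plus $C\delta^2$. In particular $\mathcal E(0)\le C\delta^2$. For $t_r\le\delta^{-12}$, take $L_0=\lfloor\delta^{-15}\rfloor$. Equation (13) proves the claim up to $t_r$, and energy conservation proves it afterwards.

*(iii) Slower ramps.* Let $t_r>\delta^{-12}$ and take $L_0=\lfloor\delta^{-5}\rfloor$. Differentiating Eq. (6) gives the exact identity

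$$\partial h=L_0\partial E+\partial\mu\,(N-N_0)+\mathcal U^\dagger(\partial\mathcal H+\partial R)\mathcal U+[h,\mathcal U^\dagger\partial\mathcal U].\tag{14}$$

The norm of $\partial^2R$ is bounded by a power of $1/g$ independent of $q$. Since $R$ is negligible throughout the interval of $\gamma$, interpolation shows that $\partial R$ is negligible. Also, the operator norm of $\gamma\,\partial\mathcal U$ is $\prec gL_0$.

Average Eq. (14) along the ring evolution at fixed $\gamma$, over a time $\theta\in[\delta^{-2},2\delta^{-2}]$. The commutator is a time derivative and contributes $O(1/\theta)$ per site. By Eq. (9) and energy conservation,

$$\left|\frac1\theta\int_0^\theta\langle\gamma\,\partial h\rangle\,d\tau-\gamma\,\partial E\right|\le C(\epsilon+C\delta^2).\tag{15}$$

Here $\epsilon$ is the energy per site of the chain minus $E(\gamma)$, at the start of the interval.

Divide the ramp into windows of such a length $\theta$, and restart the comparison with the ring in each window. Freezing $\gamma$ within a window changes $\langle\gamma\partial h\rangle$ by at most $C\theta^2L_0/(g^2t_r)=O(\delta^2)$.

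On the chain, $\epsilon'$ equals $\gamma'/\gamma$ times the expectation per site of $\gamma\partial h-L\gamma\partial E$. The factor $\gamma'/\gamma$ is $O(1/t_r)$ and varies by $O(\theta/t_r^2)$ in a window. By Eq. (15), each window multiplies $\epsilon+C\delta^2$ by at most $1+C\theta/t_r$.

There are $O(t_r/\theta)$ windows, so $\epsilon\le C\delta^2$ throughout. ∎

## III. Correlation dynamics

We consider the site-averaged single-particle correlation $G(\Delta,t)$, the average over $x$ of the expectation of $a_x^\dagger a_{x+\Delta}$. Let $G_f(\Delta)$ be its value in the final ground state.

To probe long distances we use the density structure factor $S(k)$, which equals $K|k|/2\pi$ in a Luttinger liquid with parameter $K$. Fix a smooth $\phi\ge0$ supported in $(1,2)$, with $\int u\phi(u)\,du=2\pi$. Define

$$v_\ell(x)=\int\phi(\ell k)\cos kx\,dk,$$

and let $K_\ell(t)$ be the expectation of

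$$\frac{\ell^2}L\sum_{x,y}v_\ell(x-y)\,n_xn_y.$$

This is $\ell^2\int\phi(\ell k)S(k)\,dk$, the Luttinger parameter measured on the length $\ell$. Finally set

$$K_1=\frac8\pi\sin\pi\bar n,\qquad\Phi(z)=\int\frac{u\phi(u)}{2\pi}\cos(4uz\sin\pi\bar n)\,du.$$

The function $\Phi$ decays rapidly, and $\Phi(0)=1$.

**Theorem 1.** *Consider a long chain and any $t_r\ge1$.*

*(a) For fixed $\Delta$ and all $t\ge t_r$,*

$$|G(\Delta,t)-G_f(\Delta)|\le M^Cg/t_*.$$

*(b) For $C\le\ell\le g^{-1/8}$ and $0\le t\le g^{-1/8}$,*

$$K_\ell(t)=1+K_1\left[\gamma(\tau)-\int_0^\tau\gamma'(\sigma)\,\Phi\Big(\frac{\tau-\sigma}\ell\Big)d\sigma\right]+O\Big(\frac g\ell\Big(1+\frac t\ell\Big)+M^Cg^{9/8}\Big).\tag{16}$$

The ground-state value of $G(1)$ changes by an amount of order $g$ along the ramp. Part (a) thus shows that a ramp with $t_r\gg M^C$ completes all but a small fraction of this change. This remains true at all later times, whether or not the gas eventually thermalizes.

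For $t\ll\ell$, the bracket in Eq. (16) is still close to the initial coupling. It reaches the final coupling for $t-t_r\gg\ell$, and the error remains small as long as $t\ll\ell^2$. In the window

$$M^C\ll t_r\le t\ll\ell\le g^{-1/8},$$

short-range correlations have therefore converged while those on the length $\ell$ have hardly moved. This establishes a transient of the kind observed in Ref. [3], for chains of arbitrary length. The leading term of Eq. (16) agrees with Luttinger-liquid theory [4,5,11]. Here it is derived from the lattice model, with an error bound.

*Proof.* (a) After conjugation by $e^{A^{\rm sw}}$, the operator $\sum_xa_x^\dagger a_{x+\Delta}$ is a level-$0$ polynomial plus a one-sided pair term, up to a negligible operator. By Eq. (10), its expectation differs by $\tilde O(\sqrt{\mathcal E})$ from a number that depends only on $\gamma$. Apply this to the block states of the evolved chain and of its final ground state, and use Proposition 2.

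(b) We pass to the ring with $L_0=\lfloor\delta^{-15}\rfloor$. The errors from doing so, and from replacing momentum sums by integrals, are far below those stated. Equation (13) gives $\mathcal E\prec g^2$, and hence $\langle N_p\rangle\prec g^3$.

In the frame of Eq. (2), we may replace $\sum v_\ell\,n_xn_y$ by

$$O=\sum_{x,y}v_\ell(x-y)f_xf_y=\frac{2\pi}{L_0}\sum_{k>0}\phi(\ell k)\rho_{-k}\rho_k,\qquad\rho_k=\sum_{k'}c_{k'+k}^\dagger c_{k'}.$$

Indeed, the difference consists of a two-sided pair term, $\gamma$ times a one-sided pair term, and a remainder $O(g^2)$ per site. Its expectation is $\tilde O(g^2)$.

Since $\sum_x|v_\ell(x)|\le C$, the freely evolved operator $O(\sigma)$ has size at most $C(1+\sigma)^4$. Differentiate the expectation of $O(\tau-\sigma)$ at time $\sigma$. The term $\gamma V$ in the generator is evaluated by Eq. (11). The higher orders of $W^{(0)}$, the term $B^{(0)}$ and the gauge potential of $A^{\rm sw}$ each contribute $\tilde O(g^2\|O(\tau-\sigma)\|)$.

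Using Eq. (11) also at the initial time, where $\mathcal E\le C\delta^2$, we find

$$\langle O\rangle_\tau=\langle O\rangle_0+g\langle[A_1,O(\tau)]\rangle_0+\int_0^\tau\gamma(\sigma)\langle i[V,O(\tau-\sigma)]\rangle_0\,d\sigma+\tilde O\big(g^2(1+\tau)^5\big).$$

Insert Eq. (8) and integrate by parts. With $O_\nu=\langle\nu|O|0\rangle$, the first-order terms become

$$-\frac2{L_0}\sum_{\nu\ne0}\frac{O_\nu V_\nu}{\omega_\nu}\left[\gamma(\tau)-\int_0^\tau\gamma'(\sigma)\cos\omega_\nu(\tau-\sigma)\,d\sigma\right].\tag{17}$$

For small $k>0$, the vector $\rho_{-k}\rho_k|0\rangle$ is $(kL_0/2\pi)|0\rangle$ plus $(kL_0/2\pi)^2$ states of the type used in Eq. (3), each with coefficient one. For these states,

$$\omega_\nu=4k\sin k_F\,[1+O(k)],\qquad V_\nu=-\frac{32\sin^2k_F}{L_0}[1+O(k)].$$

Substitute these values in Eq. (17) and multiply by $\ell^2$. This gives Eq. (16), because $\ell^2g^2(1+\tau)^5\le Cg^{9/8}$. ∎

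## IV. Fidelity and final energy

Let $\varepsilon$ be the energy per site after the ramp, measured from the final ground state.

**Theorem 2.** *For every long chain,*

$$\varepsilon\le M^Cg^2/t_*^2\qquad\text{for all }t_r\ge1,\tag{18}$$

$$\varepsilon\ge c\,g^2/t_r^2\qquad\text{for }1\le t_r\le g^{-\alpha}.\tag{19}$$

Since $\alpha$ is arbitrary,

$$\limsup_{t_r\to\infty}\ \limsup_{L\to\infty}\ \varepsilon$$

vanishes faster than every power of $J/U$. Any non-adiabatic residue in the strongly-correlated regime is thus absent to all orders. The lower bound shows that the exponent of $t_r$ is sharp, however smoothly the ramp starts and ends. The logarithm predicted for linear ramps [4,5] fits between the two bounds.

*Proof.* Equation (18) is Proposition 2. For Eq. (19) we use the ring with $L_0=\lfloor\delta^{-15}\rfloor$, and follow the excitations that are too slow to adjust.

Let $m=c_0/t_r$, where $c_0$ is a small constant such that $8m\tau_r\le1$. Let $\beta_1,\dots,\beta_4$ annihilate a particle or a hole at the right or left Fermi point, one field of each kind, with profile $\phi(|\xi|/m)$. Define

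$$Y=m^{-1}\sum_x\beta_1(x)\beta_2(x)\beta_3(x)\beta_4(x).$$

For $|\sigma|\le\tau_r$, the freely evolved $Y(\sigma)$ has size at most $Cm$ and frequency at most $8m$. Its fields anticommute with all fields of scale below $m$. Equation (5) therefore gives $\|[X,Y(\sigma)]\|\le C\|X\|$.

In the rotated frame put $y(\tau)=\langle Y(\tau_r-\tau)\rangle$. Then

$$y'=\langle i[\mathcal H-H_0+\gamma'\mathcal A,\,Y(\tau_r-\tau)]\rangle.$$

By Eq. (13), $\mathcal E\prec g^2m^2$, and we also have $|\gamma'|\le Cgm$. We estimate the terms according to their index $i$.

* **Low scales, $m_i<m$.** These terms commute with $Y$. They include $W^{(s)}$ and $\mathcal A^{(s)}$.
* **High scales, $m_{i+1}\ge64m$.** The commutators of $P^{(i)}$ and $\mathcal A^{(i)}$ with $Y$ satisfy Lemma 1(b) and 1(a), respectively, with $e=m_{i+1}/8$. Their vacuum values vanish. Their expectations are $\tilde O(g\mathcal E)$ and $\tilde O(\sqrt{\mathcal E})$.
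* **The remaining scales, $m\le m_i<64Mm$.** The leading terms of the two commutators have sizes $\prec gm^2$ and $\prec m$. Their fields have scale at least $m/M$. By Lemma 1(c), their expectations differ from the vacuum values by $\tilde O(g^{1/2})$ times these sizes. Higher orders have an extra factor $g$. The vacuum value of $[P^{(i)},Y]$ is zero.
* **Pair terms.** Those in $B$ and $\mathcal A$ give $\tilde O(\mathcal E)$ and $\tilde O(\sqrt{\mathcal E})$, respectively.

The fermionic part of $\mathcal A$ at order zero is $iA_1$, and $Y|0\rangle=0$. Altogether,

$$y'=\gamma'\langle Y(\tau_r-\tau)A_1\rangle_0+\tilde O(g^{3/2}m^2).$$

By Lemma 1(a), $|y(0)|\le C\delta\le Cg^2m$. Using Eq. (8),

$$y(\tau_r)=\int_0^{\tau_r}\frac{\gamma'(\tau)}{L_0}\sum_\nu e^{-i\omega_\nu(\tau_r-\tau)}\,\frac{\langle0|Y|\nu\rangle V_\nu}{\omega_\nu}\,d\tau+\tilde O(g^{3/2}m).$$

There is no cancellation in the real part. The derivative $\gamma'$ has one sign, and the phases are at most one radian. For small $c_0$, Eq. (3) gives $V_\nu\le-c/L_0$. Up to a common sign,

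$$\langle0|Y|\nu\rangle=\frac1{mL_0}\prod_{a=1}^4\phi(|\xi(k_a)|/m).$$

At least $c(mL_0)^3$ momentum-conserving states have this product bounded below by a constant, and $\omega_\nu\le8m$. Hence $|y(\tau_r)|\ge cgm$.

Lemma 1(a) with $e=m$ gives $|y|\le C\langle H_0\rangle^{1/2}$, so $\langle H_0\rangle\ge cg^2m^2$. Equation (9) and the comparison with the chain give Eq. (19), since $\delta\le Cg^2m$. ∎

We finally consider the fidelity $\mathbb F$, the squared overlap of the evolved state with the final ground state.

**Theorem 3.** *On a periodic chain with odd $N$ and $C\le L\le g^{-\alpha}$,*

$$1-\mathbb F\le M^C(gL/t_*)^2.$$

*In particular, every ramp with $t_r\ge L$ gives $\mathbb F\ge1-g^{2-o(1)}$.*

*Proof.* Take $L_0=L$ and $N_0=N$, so that no blocks are needed. With $\mathcal U^\dagger|0\rangle$ as a trial state, Eq. (9) shows that each ground state has $\mathcal E\le C\delta^2$. Parts (i) and (iii) of the proof of Proposition 2 give $\mathcal E\prec(g/t_*)^2$ for the evolved state.

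In this particle-number sector, $H_0+N_p/g$ has the unique zero-energy state $|0\rangle$ and a gap of at least $c/L$. A rotated state therefore has weight at most $CL^2\mathcal E$ outside $|0\rangle$. Apply this to the evolved state and to the final ground state, and use the triangle inequality for the trace distance. ∎

## V. Conclusions

We have obtained an adiabatic theorem for the strongly-correlated Bose-Hubbard chain that holds to all orders in $J/U$, uniformly in the chain length and the ramp time. It comes with a lower bound that matches up to a factor $(J/U)^{o(1)}$. We have also proved that, after a mild ramp, short-range correlations stay near their new ground-state values, while density correlations at long distances lag by a time proportional to the distance. No Luttinger-liquid description was assumed.

The results have definite limits. They require bounded site occupation and sufficiently small $J/U$, and we have not estimated whether this range includes the couplings simulated in Ref. [3]. The lag is established for density correlations, on scales up to $(U/J)^{1/8}$, and not for the quasi-condensate fraction. Finally, we have not shown that the residual heating is exactly zero at fixed $J/U$ when $t_r\to\infty$. Within the present method this would require a convergent normal form, and control of the marginal coupling at all scales.
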